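\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp regularity thresholds for the Morse--Sard property\\ of random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
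We determine how much smoothness a random map from a $d$-dimensional domain to $\R^m$, $m<d$, needs for its critical values to be negligible. Set $\alpha_*=(d-m)/(d-m+2)$. Bagnara, Boutros, De Lellis and Mayboroda proved that $C^{1,\alpha}$ regularity with $\alpha>\alpha_*$ suffices when the differential has a bounded density, and left open whether this exponent is sharp in any dimension. We show that it is sharp for all $d$ and $m$, and that their conclusion already fails at $\alpha=\alpha_*$. For stationary Gaussian fields the threshold is the same, but the Morse--Sard property holds at the threshold itself. In particular, a Mat\'ern field of order $\nu>1$ has this property if and only if $\nu\geq1+\alpha_*$. For scalar Gaussian fields with a regularly varying spectral density, we obtain a necessary and sufficient integral test.
\end{abstract}

\section{Introduction}

Let $\phi$ be a $C^1$ map from $\R^d$, or from the torus $\T^d$, to $\R^m$, where $1\leq m<d$. Write $j=d-m$. A point $y\in\R^m$ is a critical value of $\phi$ if
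\begin{align}\label{eq:critical}
\phi(x)=y\quad\text{and}\quad\operatorname{rank}D\phi(x)<m
\end{align}
for some $x$. Otherwise $y$ is a regular value, and $\phi^{-1}(y)$ is a $C^1$ submanifold of dimension $j$. The map has the \emph{Morse--Sard property} if its critical values form a Lebesgue null set. Information of this kind is the starting point of the study of nodal sets of Gaussian fields \cite{NS}, and weak forms of it govern uniqueness for transport equations \cite{ABC}.

Deterministic maps need many derivatives. The property holds in the class $C^{j+1}$ \cite{Sard}, and even in $C^{j,1}$ \cite{Bates}, but not in $C^j$, as was first seen by Whitney \cite{Whitney}. Random maps need fewer. Bulinskaya's lemma shows that a fixed level of a nondegenerate $C^2$ field is almost surely regular (\cite{AW}, Chapter 6). For $C^1$ fields, Armentano, Aza\"is and Le\'on \cite{AAL} give conditions under which a level set is a manifold up to a negligible set, which may however be nonempty. More recently, in their work on anomalous dissipation, Bagnara, Boutros, De Lellis and Mayboroda \cite{BBDM} proved that a random $C^{1,\alpha}$ map whose differential has a bounded density has the Morse--Sard property as soon as
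\begin{align}
\alpha>\alpha_*:=\frac{j}{j+2}.
\end{align}
For $j=1$ this is the exponent $1/3$ of turbulence theory. After their Theorem 1.5, they point out that the sharpness of $\alpha_*$ is not known for any value of $d$ and $j$.

We settle this question, with the following three requirements in mind.
\begin{itemize}[wide,labelwidth=0em,labelindent=0pt]
\item All dimensions and the limiting exponent should be covered. For all $1\leq m<d$, we construct a counterexample of class exactly $C^{1,\alpha_*}$. The theorem of \cite{BBDM} thus holds if and only if $\alpha>\alpha_*$ (Proposition \ref{prop:general}).
\item The answer should extend to the models that are used in practice. We prove that $\alpha_*$ is also the threshold for stationary Gaussian fields, and that for them the limiting exponent is on the good side (Proposition \ref{prop:gaussian}). Two standard models sit exactly at this exponent: the Mat\'ern field of order $3/2$ in $\R^3$, and the planar stream function with Kolmogorov scaling.
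\item The transition should be located beyond the scale of powers. For scalar Gaussian fields we obtain an integral test which is both necessary and sufficient (Proposition \ref{prop:scalar}).
\end{itemize}

The Gaussian results are related to the polarity of points in the critical dimension. This has been studied by Talagrand \cite{Tal}, by Dalang, Mueller and Xiao \cite{DMX}, and, with logarithmic corrections, by Hakiki, Lee and Xiao \cite{HLX}. Those works concern fields with independent and identically distributed components. They do not apply to the pair formed by a field and its gradient, whose components determine one another and have different smoothness. We borrow from \cite{Tal,DMX} the idea of covering by cubes of unusually small oscillation. We also use the classical second moment method \cite{Kahane}, and a quantitative form of the overlap argument by which L\'evy \cite{Levy} showed that planar Brownian motion has zero area. Our counterexample builds on Grinberg's use of sums of Cantor sets \cite{Grinberg}.

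Section \ref{sec:prelim} gathers definitions and lemmas. Sections \ref{sec:general}, \ref{sec:gaussian} and \ref{sec:scalar} each state and prove one of the three results. Section \ref{sec:ccl} lists what remains open, and the lemmas are proved in Section \ref{sec:proofs}.

\paragraph{Notations} We write $|\cdot|$ for the Euclidean norm of a vector, the operator norm of a matrix and the Lebesgue measure of a set. Cubes are closed and parallel to the axes, and a dyadic cube of generation $n$ has side $2^{-n}$. We set $\osc_QG=\sup_{x,x'\in Q}|G(x)-G(x')|$. The symbol $\succeq$ is the order of symmetric matrices. Positive constants $c,C$ may change from line to line, but never depend on the scale under consideration.

\section{Preliminary notions and results}\label{sec:prelim}

\subsection{The probabilistic Morse--Sard theorem}
Consider the following assumptions on a random map $\phi:\T^d\to\R^m$.
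\begin{enumerate}
\item[$(\mathrm A_\alpha)$] $\phi\in C^{1,\alpha}(\T^d;\R^m)$ almost surely.
\item[$(\mathrm B)$] $\P(|D\phi(x)-M|\leq r)\leq Cr^{md}$ for all $x\in\T^d$, $M\in\R^{m\times d}$ and $r>0$.
\end{enumerate}
Assumption (B) holds if $D\phi(x)$ has a density which is bounded uniformly in $x$.

\begin{proposition}[\cite{BBDM}, Theorem 1.5 and its proof]\label{prop:BBDM}
Assume $(\mathrm A_\alpha)$ for some $\alpha>\alpha_*$, and $(\mathrm B)$. Then $\phi$ has the Morse--Sard property almost surely.
\end{proposition}

The set of pairs $(\phi,y)$ for which \eqref{eq:critical} has a solution in a given compact set is closed for the $C^1$ topology. Fubini's theorem therefore applies, and shows that a random map has the Morse--Sard property almost surely if and only if almost every $y$ is almost surely a regular value.

\subsection{Stationary Gaussian fields}\label{sub:fields}
From now on, $U=(U_1,\dots,U_m)$ is a random field on $\R^d$ with $C^1$ sample paths. Its components are independent centered Gaussian fields with the same covariance
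\begin{align}
\E[U_a(x)U_a(x')]=\int_{\R^d}e^{i\xi\cdot(x-x')}\mu(d\xi).
\end{align}
The spectral measure $\mu$ is finite and symmetric, and $\int|\xi|^2d\mu<\infty$ because the paths are $C^1$. Fields on $\T^d$ correspond to measures carried by $2\pi\mathbb Z^d$. We call $U$ \emph{nondegenerate} if $\mu$ is not carried by a linear hyperplane. Since $U(x)$ and $DU(x)$ are independent, the vector $(U(x),DU(x))$ then has a positive bounded density, which does not depend on $x$.

A \emph{gauge} is a continuous function $\sigma:(0,1]\to(0,\infty)$ which is regularly varying at $0$ with some index $\alpha\in(0,1)$. It describes the size of the increments of $DU$. We associate with it the weight $W(t)=t^{d+2}\sigma(1/t)^{-2}$, $t\geq1$. Potter's bounds (\cite{BGT}, Theorem 1.5.6) give
\begin{align}
c(r/r')^{(1+\alpha)/2}\leq\sigma(r)/\sigma(r')&\leq C(r/r')^{\alpha/2},&&0<r\leq r'\leq1,\label{eq:potter}\\
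W(t)&\leq CW(s)\max(1,t/s)^{d+4},&&s,t\geq1.\label{eq:W}
\end{align}
We use an upper and a lower spectral condition.
\begin{enumerate}
\item[$(\mathrm U_\sigma)$] $\mu(\{|\xi|\geq t\})\leq Ct^{-2}\sigma(1/t)^2$ for all $t\geq1$.
\item[$(\mathrm L_\sigma)$] There is $R>0$ such that $\mu(B(\xi,R))\geq c/W(1+|\xi|)$ for all $\xi\in\R^d$.
\end{enumerate}
The second condition implies nondegeneracy. Both hold if $\mu$ has a density comparable to $1/W(1+|\xi|)$, or if $\mu$ is carried by $2\pi\mathbb Z^d$ and has masses of that size.

\begin{lemma}[Oscillation of the differential]\label{lem:osc}
Assume $(\mathrm U_\sigma)$.
\begin{enumerate}[label=(\roman*)]
\item For $p\geq1$ and every cube $Q$ of side $r\leq1$, $\E[(\osc_QDU)^p]\leq C_p\sigma(r)^p$.
\item For each $x$, almost surely $\liminf_{n}\sigma(2^{-n})^{-1}\osc_{x+[-2^{-n},2^{-n}]^d}DU=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Two-point estimates]\label{lem:two}
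Assume $(\mathrm L_\sigma)$. There is $h_0>0$ such that, for $0<|h|\leq h_0$:
\begin{enumerate}[label=(\roman*)]
\item the conditional covariance matrix of $(U_1(h)/|h|,\nabla U_1(h))$ given $(U_1(0),\nabla U_1(0))$ is $\succeq c\,\sigma(|h|)^2I$;
\item $\Var(U_1(h)\mid U_1(0))\geq c|h|^2$, and $\Cov(\nabla U_1(h)\mid U_1(0),U_1(h))$ has at least $d-1$ eigenvalues larger than $c$.
\end{enumerate}
\end{lemma}

\subsection{Tools from Gaussian analysis}\label{sub:CM}
Suppose that $m=1$ and that $\mu$ has a positive density $f$. The Cameron--Martin space $\cH$ of $U$ has the squared norm $\|u\|_\cH^2=\int|\widehat u|^2/f$, for a suitable normalization of the Fourier transform. There is a linear isometry $u\mapsto\zeta_u$ from $\cH$ onto the closed span of the variables $U(x)$, characterized by $u(x)=\E[\zeta_uU(x)]$. The Cameron--Martin formula (\cite{Bog}, Section 2.4) states that for measurable $F\geq0$,
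\begin{align}\label{eq:CM}
\E[F(U)]=\E\big[F(U+u)\exp(-\zeta_u-\|u\|_\cH^2/2)\big].
\end{align}
We also need a standard consequence of the Wiener chaos decomposition.

\begin{lemma}\label{lem:var}
Let $P_1,\dots,P_N$ be the orthogonal projections onto closed subspaces $H_1,\dots,H_N$ of a Gaussian Hilbert space, and assume $\|\sum_iP_i\|\leq\Lambda$. If each $F_i\in L^2(\P)$ is measurable with respect to the variables in $H_i$, then $\Var(\sum_iF_i)\leq\Lambda\sum_i\Var(F_i)$.
\end{lemma}

\section{The Morse--Sard property for random fields: the general case}\label{sec:general}

Our first result answers the question raised in \cite{BBDM}.

\begin{proposition}[Sharp exponent in the probabilistic Morse--Sard theorem]\label{prop:general}
Let $1\leq m<d$ and $\alpha\in(0,1)$. The following are equivalent.
\begin{enumerate}[label=(\roman*),wide,labelwidth=0em,labelindent=0pt]
\item (Exponent) $\alpha>\alpha_*$.
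\item (Critical values) Every random map satisfying $(\mathrm A_\alpha)$ and $(\mathrm B)$ has the Morse--Sard property almost surely.
\item (Level sets) For every random map satisfying $(\mathrm A_\alpha)$ and $(\mathrm B)$, almost surely, almost every level set is a $C^1$ submanifold of dimension $j$.
\end{enumerate}
More precisely, there is a stationary random map satisfying $(\mathrm A_{\alpha_*})$ and $(\mathrm B)$ for which, almost surely, the set of critical values has nonempty interior, and the level sets fail to be $C^1$ submanifolds for a set of levels of positive measure.
\end{proposition}

\begin{remark}
A Whitney-type map has a small gradient near a large set, whereas (B) limits the volume on which the gradient can be small. At $\alpha=\alpha_*$ these two constraints balance exactly, and the shape of the function on the gaps of the Cantor set matters. With piecewise linear bumps in place of the profile $\dist(\cdot,K)^\alpha$ used below, the density of the gradient would diverge logarithmically at the origin.
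\end{remark}

\begin{proof}(Proposition \ref{prop:general})
Proposition \ref{prop:BBDM} gives $(i)\Rightarrow(ii)$, and the implicit function theorem gives $(ii)\Rightarrow(iii)$. Since $C^{1,\alpha_*}\subset C^{1,\alpha}$ for $\alpha\leq\alpha_*$, the last assertion implies $(iii)\Rightarrow(i)$. To prove that assertion, set
\begin{align*}
q=j+1,\qquad\alpha=\alpha_*=\frac{q-1}{q+1},\qquad\rho=2^{-(q+1)/2}<\frac12.
\end{align*}
The construction rests on the two identities
\begin{align}\label{eq:rho}
\rho^{1-\alpha}=1/2,\qquad\rho^{1+\alpha}=2^{-q}.
\end{align}

\noindent\underline{Step 1: a function of one variable.}
Let $K\subset[0,1]$ be the Cantor set generated by $t\mapsto\rho t$ and $t\mapsto1-\rho+\rho t$. Define
\begin{align*}
w(t)=\int_0^t\dist(s,K)^\alpha ds,\qquad t\in[0,1],
\end{align*}
and extend $w$ to an even $2$-periodic function. Its derivative vanishes at $0$ and $1$, so $w\in C^{1,\alpha}(\R)$. On $[0,1]$, $w$ is strictly increasing and $w'$ vanishes exactly on $K$.

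By self-similarity and \eqref{eq:rho}, for $t\in[0,1]$ we have $w(\rho t)=2^{-q}w(t)$ and $w(1-\rho+\rho t)=b+2^{-q}w(t)$, where $b=w(1-\rho)>0$. Hence
\begin{align}\label{eq:digits}
w\Big((1-\rho)\sum_{k\geq0}\varepsilon_k\rho^k\Big)=b\sum_{k\geq0}\varepsilon_k2^{-qk},\qquad\varepsilon_k\in\{0,1\}.
\end{align}

Let $T$ be uniform on $[0,2]$. We claim that $w'(T)$ has a bounded density. Let $N(s)$ be the number of gaps of $K$ longer than $2s$. There are $2^k=\rho^{-k(1-\alpha)}$ gaps of length $(1-2\rho)\rho^k$, so $N(s)\leq2s^{\alpha-1}$. The distance to $K$ of a uniform point of $[0,1]$ has density $2N(s)$. The density of $|w'(T)|$ at the point $s^\alpha$ is therefore $2N(s)s^{1-\alpha}/\alpha\leq4/\alpha$. This proves the claim.

\medskip\noindent\underline{Step 2: a function of $q$ variables.}
Set $F(t)=\sum_{i=1}^q2^{-i}w(t_i)$ for $t\in\R^q$. Its gradient vanishes on $K^q$. For $t\in K^q$, equation \eqref{eq:digits} shows that interleaving the digits of $t_1,\dots,t_q$ gives a binary expansion of $F(t)/b$. Thus $F(K^q)=[0,b]$.

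Let $S$ be the set of $s\in[0,b]$ such that $s/b$ has a unique binary expansion, in which both digits occur in each residue class of positions modulo $q$. It has full measure in $[0,b]$. For $s\in S$ there is exactly one $t\in K^q$ with $F(t)=s$, and $t\in(0,1)^q$. We claim that $F^{-1}(s)$ is not a $C^1$ submanifold near $t$.

Since $K$ is perfect, we can move $t_1$ to an arbitrarily close, different point of $K$. Since $w$ is continuous and strictly increasing, a small change of $t_2$ then restores the value $s$. By uniqueness the new point is not in $K^q$, so its second coordinate is the only one outside $K$. There, $\nabla F$ is a nonzero multiple of $e_2$. Thus $t$ is a limit of points where $F^{-1}(s)$ has tangent space $e_2^\perp$. Exchanging the two coordinates, it is also a limit of points where the tangent space is $e_1^\perp$. This proves the claim.

\medskip\noindent\underline{Step 3: a random map on $\R^d$.}
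Write $x=(x',x'')\in\R^q\times\R^{m-1}$. Take three independent variables: $T$ uniform on $[0,2]^q$, $\lambda$ uniform on $[0,1]^{m-1}$, and a matrix $B=(B',B'')\in\R^{(m-1)\times d}$ uniform in a small ball around $(0,I_{m-1})$. Choose this ball so that $\det B''\geq1/2$ and
\begin{align}\label{eq:small}
|(B'')^{-1}(z-B'x')|\leq1\qquad\text{for }|z|\leq1/4,\ x'\in[-1,1]^q.
\end{align}
Define
\begin{align*}
\phi_0(x)=\big(F(x'+T)+\lambda\cdot Bx,\ Bx\big)\in\R\times\R^{m-1}.
\end{align*}
When $m=1$, this means $\phi_0(x)=F(x+T)$.

The last $m-1$ rows of $D\phi_0(x)$ form $B$. The first row is the vector
\begin{align*}
\big(\nabla F(x'+T)+(B')^{\top}\lambda,\ (B'')^{\top}\lambda\big).
\end{align*}
By Step 1 and periodicity, $(\nabla F(x'+T),\lambda)$ has a bounded density which does not depend on $x$. Given $B$, the first row is its image under a linear map of determinant $\det B''\geq1/2$. Hence $D\phi_0(x)$ has a density bounded uniformly in $x$.

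Let $s\in[0,b]$ and $|z|\leq1/4$. The level set of $\phi_0$ at $y=(s+\lambda\cdot z,z)$ is
\begin{align*}
\big\{x:\ F(x'+T)=s,\ \ x''=(B'')^{-1}(z-B'x')\big\},
\end{align*}
which is an injective affine image of $F^{-1}(s)$. By Step 2, periodicity and \eqref{eq:small}, it contains a point $x\in[-1,1]^d$ with $x'+T\in K^q+2\mathbb Z^q$. At this point the first row of $D\phi_0$ is a combination of the others, so $y$ is a critical value. If $s\in S$, the level set is not a $C^1$ submanifold near $x$. The levels $y$ obtained in this way fill a set with nonempty interior, and almost all of them have $s\in S$.

\medskip\noindent\underline{Step 4: periodization.}
Let $\Xi(x)=\sum_{i=1}^d(\gamma_i\cos(\pi x_i/4)+\gamma_i'\sin(\pi x_i/4))$, where the $\gamma_i,\gamma_i'$ are standard Gaussian vectors of $\R^m$, independent of each other and of $\phi_0$. The entries of $D\Xi(x)$ are independent Gaussian variables of variance $\pi^2/16$. Take a smooth function $\eta$ equal to $1$ on $[-3,3]^d$ and compactly supported in $(-4,4)^d$. Take a smooth function $\chi$ equal to $0$ on $[-2,2]^d$ and to $1$ outside $(-3,3)^d$. Then
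\begin{align*}
\phi=\eta\phi_0+\chi\Xi\qquad\text{on }[-4,4]^d
\end{align*}
extends to an $8$-periodic $C^{1,\alpha}$ map.

On $[-3,3]^d$ we have $D\phi=D\phi_0+D(\chi\Xi)$, and on the rest of $[-4,4]^d$ we have $D\phi=D\Xi+D(\eta\phi_0)$. In both cases the two terms are independent and the first has a uniformly bounded density. Thus (B) holds. Since $\phi=\phi_0$ on $[-2,2]^d$, the conclusions of Step 3 hold for $\phi$. Finally, we rescale the period to $1$ and translate by an independent uniform point of $\T^d$. This makes $\phi$ stationary and preserves its other properties.
\end{proof}

\section{The Morse--Sard property for random fields: the stationary Gaussian case}\label{sec:gaussian}

We turn to the fields of Section \ref{sub:fields}. For a gauge $\sigma$, define
\begin{align}
I(\sigma)=\int_0^1\frac{r^{j-1}}{\sigma(r)^{j+2}}\,dr.
\end{align}
For $\sigma(r)=r^\alpha$, this integral is finite exactly when $\alpha<\alpha_*$.

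\begin{proposition}[Threshold for stationary Gaussian fields]\label{prop:gaussian}
Let $1\leq m<d$ and let $U$ be nondegenerate.
\begin{enumerate}[label=(\roman*),wide,labelwidth=0em,labelindent=0pt]
\item (Regular levels) Assume $(\mathrm U_\sigma)$ with $\sigma(r)=r^{\alpha_*}$. Then each $y\in\R^m$ is almost surely a regular value of $U$.
\item (Singular levels) Assume $(\mathrm L_\sigma)$ for a gauge with $I(\sigma)<\infty$. Then for each $y\in\R^m$ and each nonempty open set $O$, $y$ is a critical value of $U|_O$ with positive probability. If moreover $\mu$ has a density, each $y$ is almost surely a critical value of $U$.
\end{enumerate}
In particular, if $(\mathrm U_\sigma)$ and $(\mathrm L_\sigma)$ hold with $\sigma(r)=r^\alpha$, then $U$ has the Morse--Sard property almost surely if and only if $\alpha\geq\alpha_*$.
\end{proposition}

\begin{remark}
Point $(i)$ requires no lower bound on $\mu$ at high frequencies, and hence no local nondeterminism. In point $(ii)$, when $\mu$ has a density, Fubini's theorem shows that almost surely \emph{almost every} point of $\R^m$ is a critical value.
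\end{remark}

\begin{example}[Mat\'ern fields]
The Mat\'ern field of order $\nu>1$ has a spectral density comparable to $(1+|\xi|)^{-2\nu-d}$. It has the Morse--Sard property almost surely if and only if
\begin{align*}
\nu\geq\frac{2(d-m+1)}{d-m+2}.
\end{align*}
For $m=1$ the condition is $\nu\geq2d/(d+1)$. Thus the nodal set of the field of order $3/2$ is almost surely a $C^1$ surface in $\R^3$, while it almost surely contains critical points in $\R^4$. The case $d=2$, $\nu=4/3$ is also covered by point $(i)$. It is the stream function of a velocity field with increments of size $r^{1/3}$.

The periodic Mat\'ern fields of order $\nu\in(1,2)$ satisfy (B), and $(\mathrm A_\alpha)$ for every $\alpha<\nu-1$. The exponent in Proposition \ref{prop:BBDM} therefore cannot be lowered even for stationary Gaussian maps.
\end{example}

\begin{proof}(Proposition \ref{prop:gaussian})

\noindent\underline{Proof of $(i)$.}
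By stationarity, it suffices to exclude solutions of \eqref{eq:critical} in $Q_0=[0,1]^d$. Choose $R_0$ so that the restriction of $\mu$ to $\{|\xi|\leq R_0\}$ is not carried by a linear hyperplane. Write $U=V+G$, where $V$ and $G$ are independent and carry the frequencies $|\xi|\leq R_0$ and $|\xi|>R_0$ respectively. Then $V$ is smooth and nondegenerate, and $G$ satisfies $(\mathrm U_\sigma)$.

Fix $L\geq1$. Let $E_L$ be the event that, on $Q_0$, $|DU|\leq L$ and $DV$ is $L$-Lipschitz. Then $\P(E_L)\to1$ as $L\to\infty$. Constants may depend on $L$ in the rest of this proof of $(i)$. For a cube $Q\subset Q_0$ of side $r$, let $S_Q$ be the event that \eqref{eq:critical} has a solution in $Q$. We first show that
\begin{align}\label{eq:cube}
\P(S_Q\cap E_L\mid G)\leq Cr^m\omega^{j+2},\qquad\text{where }\omega=r+\osc_QDG.
\end{align}

On $S_Q\cap E_L$, there are $x\in Q$ and a unit vector $\theta\in\R^m$ with $U(x)=y$ and $\theta^\top DU(x)=0$. Moreover $\osc_QDU\leq C\omega$. Let $x_Q$ be the center of $Q$, and set $u=U(x_Q)-y$ and $M=DU(x_Q)$. The mean value inequality gives
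\begin{align}\label{eq:jet}
|M|\leq L,\qquad|u|\leq Cr,\qquad|\theta^\top M|\leq C\omega,\qquad|\theta\cdot u|\leq Cr\omega.
\end{align}
Suppose that $\omega\leq1$. After enlarging $C$, we may take $\theta$ in an $\omega$-net of the sphere with at most $C\omega^{1-m}$ points. For a fixed $\theta$, the pairs $(u,M)$ satisfying \eqref{eq:jet} have volume at most $C(r^m\omega)\omega^d$. The total volume is thus at most $Cr^m\omega^{j+2}$. If $\omega>1$, the same bound follows from the first two inequalities in \eqref{eq:jet}. Given $G$, the pair $(u,M)$ is a translate of $(V(x_Q),DV(x_Q))$, so it has a bounded density. This proves \eqref{eq:cube}.

For $x\in Q_0$ with no dyadic coordinate, let $Q_n(x)$ be the dyadic cube of generation $n$ containing $x$. Set
\begin{align*}
Z_n(x)=2^{n\alpha_*}\big(2^{-n}+\osc_{Q_n(x)}DG\big).
\end{align*}
Since $m+\alpha_*(j+2)=d$, the bound \eqref{eq:cube} for $Q=Q_n(x)$ equals $C|Q|Z_n(x)^{j+2}$.

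Fix $\varepsilon>0$ and an integer $N$. Let $\tau(x)$ be the first $n\leq N$ with $Z_n(x)\leq\varepsilon$, or $\tau(x)=N$ if there is none. The cubes $Q_{\tau(x)}(x)$ depend only on $G$, have disjoint interiors and cover $Q_0$. Summing \eqref{eq:cube} over them and using the Cauchy--Schwarz inequality, we obtain
\begin{align*}
\P(S_{Q_0}\cap E_L)&\leq C\int_{Q_0}\E\big[Z_{\tau(x)}(x)^{j+2}\big]dx\\
&\leq C\varepsilon^{j+2}+C\int_{Q_0}\P\Big(\min_{n\leq N}Z_n(x)>\varepsilon\Big)^{1/2}\E\big[Z_N(x)^{2j+4}\big]^{1/2}dx.
\end{align*}
By Lemma \ref{lem:osc}, the last expectation is bounded, and the probability tends to $0$ for each $x$ as $N\to\infty$. We let $N\to\infty$, then $\varepsilon\to0$, then $L\to\infty$, and find $\P(S_{Q_0})=0$.

\medskip\noindent\underline{Proof of $(ii)$.}
Let $Q\subset O$ be a cube of diameter at most $h_0$. Let $\Theta$ be a closed cap of angular radius $\pi/6$ in the unit sphere of $\R^m$, with its surface measure. If $m=1$, take $\Theta=\{1\}$ with unit mass. Consider the continuous Gaussian field
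\begin{align*}
X(x,\theta)=\big(U(x),\nabla(\theta\cdot U)(x)\big)\in\R^{m+d},\qquad(x,\theta)\in Q\times\Theta.
\end{align*}
If $X$ takes the value $(y,0)$, then $y$ is a critical value of $U|_O$. The law of $X(x,\theta)$ is nondegenerate and does not depend on $(x,\theta)$.

Let $\Delta$ be the determinant of the covariance matrix of $(X(x,\theta),X(x',\theta'))$. Write $r=|x-x'|>0$, and let $\delta\leq\pi/3$ be the angle between $\theta$ and $\theta'$. The law of $U$ is invariant under orthogonal maps of $\R^m$. We may therefore assume that $\theta=e_1$ and $\theta'=e_1\cos\delta+e_2\sin\delta$, where $\delta=0$ if $m=1$.

We compute $\Delta$ by successive conditioning. The block $X(x,\theta)$ contributes a positive constant. Given this block, the coordinates of $U(x')$ are independent. By Lemma \ref{lem:two}, the first has variance at least $cr^2\sigma(r)^2$ and the others have variance at least $cr^2$. Given $X(x,\theta)$ and $U(x')$, the vector $\nabla(\theta'\cdot U)(x')$ has covariance
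\begin{multline*}
\cos^2\delta\,\Cov\big(\nabla U_1(x')\mid U_1(x),\nabla U_1(x),U_1(x')\big)\\
+\sin^2\delta\,\Cov\big(\nabla U_2(x')\mid U_2(x),U_2(x')\big).
\end{multline*}
By Lemma \ref{lem:two} again, the first term is $\succeq c\,\sigma(r)^2I$, and the second has $d-1$ eigenvalues at least $c\delta^2$. Altogether,
\begin{align*}
\Delta^{1/2}\geq c\,r^m\sigma(r)^2(\sigma(r)+\delta)^{d-1}.
\end{align*}
The cap has dimension $m-1<d-1$, so $\int_\Theta(\sigma(r)+\delta)^{1-d}d\theta'\leq C\sigma(r)^{-j}$. It follows that
\begin{align}\label{eq:energy}
\int_{(Q\times\Theta)^2}\Delta^{-1/2}\leq C\int_0^1\frac{r^{d-1}\,dr}{r^m\sigma(r)^{j+2}}=CI(\sigma)<\infty.
\end{align}

For $\varepsilon\leq1$, let $J_\varepsilon$ be the measure of the set of $(x,\theta)$ with $|X(x,\theta)-(y,0)|\leq\varepsilon$. Then $\E[J_\varepsilon]\geq c_y\varepsilon^{m+d}$ for some $c_y>0$. The two-point density is at most $C\Delta^{-1/2}$, so \eqref{eq:energy} gives $\E[J_\varepsilon^2]\leq C\varepsilon^{2(m+d)}$. Hence
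\begin{align*}
\P\Big(\min_{Q\times\Theta}|X-(y,0)|\leq\varepsilon\Big)\geq\frac{\E[J_\varepsilon]^2}{\E[J_\varepsilon^2]}\geq\frac{c_y^2}{C}.
\end{align*}
Letting $\varepsilon\to0$ proves the first assertion.

If $\mu$ has a density, the covariance tends to zero at infinity, so the Gaussian field $U$ is mixing. The event that $y$ is a critical value is invariant under translations. Its probability is positive, and therefore equal to one.
\end{proof}

\section{The Morse--Sard property for random fields: the scalar Gaussian case, $m=1$}\label{sec:scalar}

Proposition \ref{prop:gaussian} leaves out the gauges that are slightly larger than $r^{\alpha_*}$ and still satisfy $I(\sigma)=\infty$. For these, the sum of the bounds \eqref{eq:cube} over a grid diverges as the grid is refined. When $m=1$, we close this gap by measuring the overlap between the contributions of different cubes.

\begin{proposition}[Integral test]\label{prop:scalar}
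Let $m=1$ and $d\geq2$. Let $\sigma$ be a gauge, and assume that $\mu$ has a density $f$ with $c\leq f(\xi)W(1+|\xi|)\leq C$. The following are equivalent.
\begin{enumerate}[label=(\roman*),wide,labelwidth=0em,labelindent=0pt]
\item (Every level) Each $y\in\R$ is almost surely a regular value of $U$.
\item (Morse--Sard property) $U$ has the Morse--Sard property almost surely.
\item (One level) Some $y\in\R$ is a regular value of $U$ with positive probability.
\item (Integral criterion) $\displaystyle\int_0^1\frac{r^{d-2}}{\sigma(r)^{d+1}}\,dr=\infty$.
\end{enumerate}
\end{proposition}

\begin{example}[Logarithmic corrections]
If $\sigma(r)=r^{(d-1)/(d+1)}\log(e/r)^\gamma$, the Morse--Sard property holds if and only if $\gamma\leq1/(d+1)$.
\end{example}

The proof uses one more lemma, under the assumptions of Proposition \ref{prop:scalar}. Fix $\psi\in C_c^\infty((-1,1)^d)$ equal to $1$ on $[-1/2,1/2]^d$. For a cube $Q$ of center $x_Q$ and side $r$, set $\psi_Q(x)=\psi((x-x_Q)/r)$. Let $H_Q$ be the closed span of the variables
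\begin{align*}
U(x)-U(x_Q)-\nabla U(x_Q)\cdot(x-x_Q),\qquad x\in Q,
\end{align*}
and let $P_Q$ be the orthogonal projection onto $H_Q$.

\begin{lemma}[Localization]\label{lem:loc}
Let $\alpha$ be the index of $\sigma$, and set $\kappa=(1-\alpha)/(d+4)$.
\begin{enumerate}[label=(\roman*)]
\item Let $r\leq1$. If $u$ is smooth, is supported in a cube of side $2r$, and satisfies $|D^su|\leq Ar^{-s}$ for $0\leq s\leq d+3$, then $\|u\|_\cH\leq CA/(r\sigma(r))$.
\item Let $n,l\geq0$. If $Q$ ranges over the dyadic subcubes of generation $n+l$ of a dyadic cube of generation $n$, then $\|\sum_QP_Q\|\leq C2^{(d-\kappa)l}$.
\end{enumerate}
\end{lemma}

\begin{proof}(Proposition \ref{prop:scalar})
Fubini's theorem gives $(i)\Rightarrow(ii)\Rightarrow(iii)$, and Proposition \ref{prop:gaussian}$(ii)$ gives $(iii)\Rightarrow(iv)$. It remains to prove $(iv)\Rightarrow(i)$. Condition $(iv)$ forces $\alpha\geq\alpha_*$, and the case $\alpha>\alpha_*$ follows from Proposition \ref{prop:gaussian}$(i)$. We thus assume $\alpha=\alpha_*=(d-1)/(d+1)$ and set
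\begin{align*}
a_n=2^{n(d-1)}\sigma(2^{-n})^{d+1}.
\end{align*}
Then $a_{n+1}/a_n\to1$, and $(iv)$ is equivalent to $\sum_n1/a_n=\infty$.

\medskip\noindent\underline{Step 1: the set of tangent planes.}
Give the space of affine functions $\ell$ on $\R^d$ the Lebesgue measure in the coordinates $(\ell(x_0),\nabla\ell)$. This measure does not depend on $x_0$. For a cube $Q$, let $\cT(Q)$ be the compact set of first order Taylor polynomials of $U$ at the points of $Q$. A number $y$ is a critical value attained in $Q$ exactly when the constant function $y$ belongs to $\cT(Q)$.

For a dyadic cube $Q$ of generation $n$, define
\begin{align*}
Y(Q)=2^{nd}|\cT(Q)|,\qquad v_n=\E[Y(Q)].
\end{align*}
By stationarity, the law of $Y(Q)$ depends only on $n$. Adding an affine function to $U$ translates $\cT(Q)$, so $Y(Q)$ is measurable with respect to $H_Q$. Since $\cT(Q)$ is the union of the corresponding sets for its subcubes, $Y(Q)$ is at most the average of $Y$ over the subcubes of any later generation. In particular $(v_n)$ is nondecreasing.

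Let $\omega=\osc_Q\nabla U$. Every $\ell\in\cT(Q)$ satisfies $|\nabla\ell-\nabla U(x_Q)|\leq\omega$ and $|\ell(x_Q)-U(x_Q)|\leq C2^{-n}\omega$. Thus $|\cT(Q)|\leq C2^{-n}\omega^{d+1}$, and Lemma \ref{lem:osc} yields
\begin{align}\label{eq:crude}
v_n^2\leq\E[Y(Q)^2]\leq Ca_n^2.
\end{align}

It is enough to prove that $v_0=0$. Indeed, with $Q_0=[0,1]^d$, Fubini's theorem then provides an affine $\ell$ such that $\P(\ell\in\cT(Q_0))=0$. The function $\psi_{Q_0}\cdot(y-\ell)$ belongs to $\cH$, and adding it to $U$ translates $\cT(Q_0)$ by $y-\ell$. By \eqref{eq:CM}, $\P(y\in\cT(Q_0))=0$ for every $y$, which gives $(i)$.

We now assume $v_0>0$ and prove that $\sum_n1/a_n<\infty$. Constants may depend on $v_0$.

\medskip\noindent\underline{Step 2: a second moment bound at most scales.}
Let $Q$ have generation $n$. We bound $Y(Q)$ by the average of $Y$ over its $2^{ld}$ subcubes of generation $n+l$. By Lemma \ref{lem:var}, Lemma \ref{lem:loc}$(ii)$ and \eqref{eq:crude}, this average has variance at most $C2^{-\kappa l}a_{n+l}^2$. Since $a_{n+1}/a_n\to1$, we have $a_{n+l}\leq C2^{\kappa l/4}a_n$. Therefore
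\begin{align*}
\E[Y(Q)^2]\leq v_{n+l}^2+C2^{-\kappa l/2}a_n^2.
\end{align*}
Take $l=l_n:=\lceil C_1\log(2+a_n)\rceil$, with $C_1$ so large that the last term is at most $v_0^2$. Call $n$ \emph{good} if $v_{n+l_n}\leq2v_n$, and \emph{bad} otherwise. If $n$ is good, then $\E[Y(Q)^2]\leq5v_n^2$, and the Paley--Zygmund inequality gives
\begin{align}\label{eq:PZ}
\P\big(Y(Q)\geq v_n/2\big)\geq1/20.
\end{align}

The bad scales contribute a finite amount to $\sum_n1/a_n$. To see this, consider the intervals of integers $\mathcal I_i=\{n:2^iv_0\leq v_n<2^{i+1}v_0\}$, $i\geq0$. If $n\in\mathcal I_i$ is bad, then $n+l_n\notin\mathcal I_i$. Hence $\mathcal I_i$ has a largest element $t_i$, and $t_i-n<l_n$. By \eqref{eq:crude} we have $a_n\geq c2^i$, and the definition of $l_n$ then gives $a_n\geq ce^{(t_i-n)/C_1}$. Taking the geometric mean of these two bounds,
\begin{align}\label{eq:bad}
\sum_{n\text{ bad}}\frac1{a_n}\leq C\sum_{i\geq0}2^{-i/2}\sum_{k\geq0}e^{-k/(2C_1)}<\infty.
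\end{align}

\medskip\noindent\underline{Step 3: overlap at a good scale.}
Let $n\geq4$ be good, let $r=2^{-n}$, and let $Q^*$ be a dyadic cube of generation $n-4$. Since $8^d\geq40$, it contains $40$ dyadic cubes of generation $n$ at mutual distance at least $r$ in the maximum norm. Let $N$ count those for which $Y\geq v_n/2$. By \eqref{eq:PZ}, $\E[N]\geq2$, so $\E[N(N-1)]\geq2$. Two of these cubes, say $Q'$ and $Q''$, therefore satisfy
\begin{align}\label{eq:pair}
\P\big(Y(Q')\geq v_n/2,\ Y(Q'')\geq v_n/2\big)\geq1/800.
\end{align}

For $z=(z_0,z')\in\R\times\R^d$, set
\begin{align*}
\ell_z(x)=\sigma(r)\big(rz_0+z'\cdot(x-x_{Q''})\big),\qquad u_z=\psi_{Q''}\ell_z.
\end{align*}
The map $z\mapsto\ell_z$ has Jacobian $r\sigma(r)^{d+1}=2^{-nd}a_n$. By Lemma \ref{lem:loc}$(i)$, $\|u_z\|_\cH\leq C|z|$. Adding $u_z$ to $U$ leaves $\cT(Q')$ unchanged and translates $\cT(Q'')$ by $\ell_z$. Thus \eqref{eq:CM} gives, for every $z$,
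\begin{align}\label{eq:shift}
\E|\cT(Q')\cap\cT(Q'')|=\E\Big[|\cT(Q')\cap(\cT(Q'')+\ell_z)|\,e^{-\zeta_{u_z}-\|u_z\|_\cH^2/2}\Big].
\end{align}
By linearity, $\zeta_{u_z}=z\cdot\Gamma$ for a Gaussian vector $\Gamma$ with $\E|\Gamma|^2\leq C$.

Let $E$ be the intersection of the event in \eqref{eq:pair} with $\{|\Gamma|\leq A\}$ and $\{\osc_{Q^*}\nabla U\leq A\sigma(r)\}$. By Lemma \ref{lem:osc}, we can fix $A$, independently of $n$, so that $\P(E)\geq1/1600$. On $E$, the difference set $\cT(Q')-\cT(Q'')$ lies in $\{\ell_z:|z|\leq A'\}$, where $A'$ depends only on $A$ and $d$. Hence, on $E$, Fubini's theorem gives
\begin{align*}
\int_{|z|\leq A'}|\cT(Q')\cap(\cT(Q'')+\ell_z)|\,dz=\frac{|\cT(Q')|\,|\cT(Q'')|}{2^{-nd}a_n}\geq\frac{2^{-nd}v_n^2}{4a_n}.
\end{align*}
On $E$, the exponential in \eqref{eq:shift} is bounded below by a positive constant for $|z|\leq A'$. Averaging \eqref{eq:shift} over this ball, we obtain
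\begin{align}\label{eq:overlap}
\E|\cT(Q')\cap\cT(Q'')|\geq c\,2^{-nd}v_n^2/a_n.
\end{align}

\medskip\noindent\underline{Step 4: conclusion.}
With $Q$ ranging over the subcubes of $Q^*$ of generation $n$, we have
\begin{align*}
|\cT(Q^*)|\leq\sum_Q|\cT(Q)|-|\cT(Q')\cap\cT(Q'')|.
\end{align*}
Taking expectations and using \eqref{eq:overlap} gives $v_n-v_{n-4}\geq cv_n^2/a_n$. Since $v_{n-4}\leq v_n$,
\begin{align*}
\frac1{v_{n-4}}-\frac1{v_n}\geq\frac c{a_n}\qquad\text{for every good }n\geq4.
\end{align*}
The left side is nonnegative for all $n\geq4$, and its sum is at most $4/v_0$. Together with \eqref{eq:bad}, this shows that $\sum_n1/a_n<\infty$, which contradicts $(iv)$.
\end{proof}

\section{Concluding remarks and perspectives}\label{sec:ccl}

The exponent $\alpha_*=(d-m)/(d-m+2)$ is the exact threshold for the Morse--Sard property of random maps, in all dimensions. At the threshold, a bounded density for the differential is not enough, whereas stationary Gaussian fields retain the property. They do so because their independent frequency bands make the differential unusually flat at some scales around a typical point.

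Two refinements are not proved here. For $m\geq2$, we have shown that $I(\sigma)<\infty$ produces singular levels, but we have the converse only when $\sigma(r)\leq Cr^{\alpha_*}$. We expect the integral test to hold for all $m$. Also, for periodic Gaussian fields below the threshold, we have shown that the Morse--Sard property fails with positive probability. We have not shown that this probability is one.

\section{Appendix: proofs of the intermediary lemmas}\label{sec:proofs}

\begin{proof}(Lemma \ref{lem:osc})
Let $r=|h|\leq1$. We split the spectral integral into dyadic shells and use $(\mathrm U_\sigma)$, then \eqref{eq:potter}:
\begin{align*}
\E|DU(h)-DU(0)|^2&\leq C\int|\xi|^2\min(1,r^2|\xi|^2)\mu(d\xi)\\
&\leq Cr^2+C\sum_{i\geq0}\min(1,4^ir^2)\sigma(2^{-i})^2\leq C\sigma(r)^2.
\end{align*}
For $r\leq1$, set $G_r(x)=(DU(rx)-DU(0))/\sigma(r)$ on $[-1,1]^d$. These centered Gaussian fields vanish at $0$. By \eqref{eq:potter}, they satisfy $\E|G_r(x)-G_r(x')|^2\leq C|x-x'|^\alpha$. Gaussian moments are comparable, so Kolmogorov's criterion shows that the family $(G_r)$ is tight for the uniform norm and that $\sup_r\E\|G_r\|_\infty^p<\infty$ for all $p$. With stationarity, this proves $(i)$.

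For $(ii)$, we may take $x=0$. Fix $\varepsilon>0$. By tightness, there are $N$ balls of diameter $\varepsilon$ whose union contains $G_r$ with probability at least $1/2$, for every $r$. One of them contains $G_r$ with probability at least $1/(2N)$. If $G_r'$ is an independent copy, then $\P(\|G_r-G_r'\|_\infty\leq\varepsilon)\geq(2N)^{-2}$. Since $G_r-G_r'$ has the law of $\sqrt2G_r$, we get $\P(\|G_r\|_\infty\leq\varepsilon)\geq(2N)^{-2}$. Consequently, $Z=\liminf_n\|G_{2^{-n}}\|_\infty$ satisfies $\P(Z\leq\varepsilon)>0$.

Decompose $U$ into independent fields carrying the frequencies $i\leq|\xi|<i+1$, $i\geq0$. Each of them is smooth. Since $r/\sigma(r)\to0$, removing finitely many of them does not change $Z$. Kolmogorov's zero--one law gives $\P(Z\leq\varepsilon)=1$ for every $\varepsilon>0$, so $Z=0$ almost surely.
\end{proof}

\begin{proof}(Lemma \ref{lem:two})
Write $h=re$ with $|e|=1$.

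\noindent\underline{$(i)$:} The conditional variance of $aU_1(h)/r+b\cdot\nabla U_1(h)$ is the minimum over $(a',b')\in\R\times\R^d$ of
\begin{align}\label{eq:p}
r^{-2}\int|p(r\xi)|^2\mu(d\xi),\qquad p(\eta)=\exp(ie\cdot\eta)(a+ib\cdot\eta)-(a'+ib'\cdot\eta).
\end{align}
Let $A=|(a,b,a',b')|$. The function $p$ is analytic, and it vanishes identically only if $A=0$. By homogeneity and compactness, $\max_{1\leq|\eta|\leq2}|p(\eta)|\geq cA$, uniformly in $e$. Also $|\nabla p|\leq CA$ on $\{|\eta|\leq3\}$. Hence $|p|\geq cA$ on a ball $B(\eta_0,\delta)$ with $1\leq|\eta_0|\leq2$, where $\delta\leq1/2$ is a fixed constant.

For small $r$, the ball $B(\eta_0/r,\delta/r)$ contains at least $cr^{-d}$ disjoint balls of radius $R$. By $(\mathrm L_\sigma)$ and \eqref{eq:W}, each has mass at least $cr^{d+2}\sigma(r)^2$. The quantity \eqref{eq:p} is thus at least $cA^2\sigma(r)^2\geq c(a^2+|b|^2)\sigma(r)^2$.

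\noindent\underline{$(ii)$:} As $r\to0$, the vector $(U_1(0),(U_1(h)-U_1(0))/r,\nabla U_1(h))$ converges in $L^2$ to $(U_1(0),e\cdot\nabla U_1(0),\nabla U_1(0))$, uniformly in $e$. The first two entries of the limit have a uniformly nondegenerate covariance. This gives the first bound. It also shows that $\Cov(\nabla U_1(h)\mid U_1(0),U_1(h))$ converges, uniformly in $e$, to $\Cov(\nabla U_1(0)\mid e\cdot\nabla U_1(0))$. This limit differs from the positive definite matrix $\Cov(\nabla U_1(0))$ by a matrix of rank one. The second bound follows from the interlacing of eigenvalues.
\end{proof}

\begin{proof}(Lemma \ref{lem:var})
Let $E_i$ be the conditional expectation given the variables in $H_i$. On the chaos of order $k\geq1$, it acts as $P_i^{\otimes k}$ (\cite{Janson}, Chapter 4). Since $P_i\otimes I^{\otimes(k-1)}\succeq P_i^{\otimes k}$, we have $\sum_i\|E_iS\|_2^2\leq\Lambda\|S\|_2^2$ for every centered $S\in L^2(\P)$. We may assume that the $F_i$ are centered. With $S=\sum_iF_i$,
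\begin{align*}
\|S\|_2^2=\sum_i\E[F_i\,E_iS]\leq\Big(\sum_i\|F_i\|_2^2\Big)^{1/2}\Lambda^{1/2}\|S\|_2,
\end{align*}
which is the claim.
\end{proof}

\begin{proof}(Lemma \ref{lem:loc})
Recall that $\|u\|_\cH^2$ is comparable to $\int|\widehat u(\xi)|^2W(1+|\xi|)d\xi$.

\noindent\underline{$(i)$:} Integration by parts gives $|\widehat u(\xi)|\leq CAr^d(1+r|\xi|)^{-d-3}$. By \eqref{eq:W}, $W(1+|\xi|)\leq CW(1/r)(1+r|\xi|)^{d+4}$. Hence $\|u\|_\cH^2\leq CA^2r^dW(1/r)=CA^2/(r\sigma(r))^2$.

\noindent\underline{$(ii)$:} Let $\|u\|_\cH=1$. We have to bound $\sum_Q\|P_Q\zeta_u\|_2^2$. If $\tilde u\in\cH$ and $u-\tilde u$ is affine on $Q$, then $\zeta_{u-\tilde u}$ is orthogonal to $H_Q$, so that $\|P_Q\zeta_u\|_2\leq\|\tilde u\|_\cH$.

Set $r=2^{-n-l}$ and $T=2^{-l/(d+4)}/r\geq1$. Write $u=u_0+u_1$, where $u_0$ carries the frequencies $|\xi|\leq T$ and $u_1$ the others. Let $\ell_Q$ be the first order Taylor polynomial of $u_0$ at $x_Q$. The choice $\tilde u=\psi_Q(u-\ell_Q)$ gives
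\begin{align}\label{eq:split}
\|P_Q\zeta_u\|_2\leq\|\psi_Q(u_0-\ell_Q)\|_\cH+\|\psi_Qu_1\|_\cH.
\end{align}

For $s\geq2$, the Cauchy--Schwarz inequality and \eqref{eq:potter} give
\begin{align*}
|D^su_0|\leq C\Big(\int_{|\xi|\leq T}|\xi|^{2s}f(\xi)d\xi\Big)^{1/2}\leq C_sT^{s-1}\sigma(1/T).
\end{align*}
Since $rT\leq1$, point $(i)$ applies to $\psi_Q(u_0-\ell_Q)$ with $A=Cr^2T\sigma(1/T)$. Using \eqref{eq:potter} again,
\begin{align}\label{eq:low}
\|\psi_Q(u_0-\ell_Q)\|_\cH^2\leq C\Big(\frac{rT\sigma(1/T)}{\sigma(r)}\Big)^2\leq C(rT)^{1-\alpha}=C2^{-\kappa l}.
\end{align}

For the second term in \eqref{eq:split}, fix $\xi$. Up to a constant, $\widehat{\psi_Qu_1}(\xi)$ is the value at $x_Q$ of the function $z\mapsto\int\psi((x-z)/r)u_1(x)e^{-i\xi\cdot x}dx$. We apply to this function the rescaled embedding $H^d(Q)\subset L^\infty(Q)$ on each cube, sum over $Q$, and use Plancherel's theorem. As $\widehat\psi$ decays rapidly, this gives
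\begin{align*}
\sum_Q|\widehat{\psi_Qu_1}(\xi)|^2\leq Cr^d\int(1+r|\xi-\eta|)^{-2d-5}|\widehat{u_1}(\eta)|^2d\eta.
\end{align*}
For $|\eta|>T$, we have $1+|\xi|\leq(rT)^{-1}(1+|\eta|)(1+r|\xi-\eta|)$. By \eqref{eq:W},
\begin{align*}
W(1+|\xi|)\leq C2^l\,W(1+|\eta|)(1+r|\xi-\eta|)^{d+4}.
\end{align*}
Combining the last two displays and integrating in $\xi$, we obtain $\sum_Q\|\psi_Qu_1\|_\cH^2\leq C2^l$. There are $2^{ld}$ cubes, so \eqref{eq:split} and \eqref{eq:low} give
\begin{align*}
\sum_Q\|P_Q\zeta_u\|_2^2\leq C\big(2^{(d-\kappa)l}+2^l\big).
\end{align*}
Since $d-\kappa\geq1$, this proves $(ii)$.
\end{proof}

\end{document}
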